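\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PSH}{\textup{PSH}}
\newcommand{\vp}{\varphi}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}

\title{Geodesic lines and the domination principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the Darvas--McCleerey correspondence between weak geodesic lines in the space of K\"ahler metrics and zero mass test lines. One direction is a single application of the domination principle, and the other follows from Bedford--Taylor theory. The argument uses no geodesic rays, slope formulas or relative pluripotential theory, and it covers bounded lines and $L^p$ lines for every $p\geq 1$.
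\end{abstract}

\section{Introduction}

Let $(X,\omega)$ be a compact connected K\"ahler manifold of dimension $n$ and volume $V=\int_X\omega^n$. For $u$ in the space $\PSH_\omega$ of $\omega$-psh functions we write $\omega_u^n$ for the non-pluripolar Monge--Amp\`ere measure of $\omega+i\partial\bar\partial u$. Guedj and Zeriahi \cite{GZ07} introduced the classes
$$\E_\omega:=\Big\{u\in\PSH_\omega\ \Big|\ \int_X\omega_u^n=V\Big\},\qquad \E^p_\omega:=\Big\{u\in\E_\omega\ \Big|\ \int_X|u|^p\omega_u^n<\infty\Big\},\quad p\geq1.$$
The Finsler norms $(\int_X|\phi|^p\omega_u^n)^{1/p}$ induce a distance $d_p$ on smooth K\"ahler potentials, and Darvas \cite{Da15} identified the completion with $(\E^p_\omega,d_p)$. This note concerns the lines of that metric space.

A curve $t\to u_t\in\PSH_\omega$ on an open interval is a \emph{subgeodesic} if $(x,s)\to u_{\textup{Re}\,s}(x)$ is psh with respect to the pullback of $\omega$. When the interval is $\R$ we speak of a \emph{subgeodesic line}. An \emph{$L^p$ geodesic line} is a subgeodesic line in $\E^p_\omega$ satisfying
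\begin{equation}\label{eq: metric}
d_p(u_t,u_{t'})=|t-t'|\,d_p(u_0,u_1),\qquad t,t'\in\R.
\end{equation}
It is \emph{bounded} if each $u_t$ is a bounded function.

\paragraph{The correspondence for lines.} The dual objects were introduced by Darvas and McCleerey \cite{DM25}. A \emph{test line} is a curve $\R\ni\tau\to v_\tau\in\PSH_\omega\cup\{-\infty\}$ that is concave and upper semicontinuous (usc) in $\tau$ at each point of $X$, with $v_\tau\equiv-\infty$ for large $|\tau|$. We exclude the curve that is $-\infty$ throughout. Then $\{\tau\ |\ v_\tau\not\equiv-\infty\}$ is a bounded interval, with endpoints denoted $\tau_v^-\leq\tau_v^+$. One passes between the two kinds of curves by the Legendre transforms
$$\hat u_\tau:=\inf_{t\in\R}(u_t-t\tau),\qquad \check v_t:=\sup_{\tau\in\R}(v_\tau+t\tau).$$
A test line is called $L^p$ if $\check v_0\in\E^p_\omega$, and \emph{bounded} if $\check v_0$ is bounded. It is called \emph{zero mass} if $\omega^n_{v_\tau}=0$ whenever $\tau_v^-<\tau<\tau_v^+$. Our purpose is to give a simpler proof of the following result \cite[Theorem 1.1]{DM25}.

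\begin{theorem}[Darvas--McCleerey]\label{thm: main}
Let $p\geq1$. The Legendre transforms $\{u_t\}_t\to\{\hat u_\tau\}_\tau$ and $\{v_\tau\}_\tau\to\{\check v_t\}_t$ are mutually inverse bijections between $L^p$ (resp.\ bounded) geodesic lines and zero mass $L^p$ (resp.\ bounded) test lines.
\end{theorem}

The proof in \cite{DM25} cuts a line into two rays. It extends the Ross--Witt Nystr\"om correspondence for rays \cite{RWN14,DX22}, and the formula for the slope of the Monge--Amp\`ere energy, to finite energy initial points. This requires the relative pluripotential theory of \cite{DDL18b}. The two slopes are then compared by the volume diamond inequality of \cite{DDL21}. As noted in \cite{DM25}, a formula of Witt Nystr\"om \cite[Theorem 3.5]{WN24} is closely related, but applying it requires the $\hat u_\tau$ to be locally bounded off a fixed analytic set.

\paragraph{A direct argument.} We work with the whole line at once. Let $\tau\to v_\tau$ be a zero mass $L^p$ test line and $u_t:=\check v_t$. Replace $t\to u_t$ by a geodesic on a compact time interval, and call the result $t\to w_t$. At points where $v_\tau\leq u_0-C$, with $C$ large, that interval does not contribute to the infimum defining $v_\tau=\hat u_\tau$, so $\hat w_\tau=v_\tau$ there. Since $v_\tau$ has zero mass, these points carry the entire Monge--Amp\`ere measure of the \emph{full mass} potential $\max(v_\tau,u_0-C)$. The ordinary domination principle gives
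$$\hat w_\tau\leq\max(v_\tau,u_0-C)\quad\text{on }X.$$
Letting $C\to\infty$ shows that the replacement changed nothing. For the converse we write $\hat u_\tau$ as the envelope of an obstacle that it does not touch on an arbitrarily large set. These two arguments are Propositions \ref{prop: suff} and \ref{prop: nec}.

The device of inserting a geodesic segment and comparing Legendre transforms comes from \cite[Theorem 3.7]{DX22} and \cite[Proposition 3.7]{DM25}. There it is applied to test curves and test lines that are assumed to be maximal. What we add is the truncation above, which lets us use the zero mass condition directly. Our converse builds on the link between geodesics and rooftop envelopes found by Darvas and Rubinstein \cite{DR16}, and on the standard approximation of obstacles from above (cf.\ \cite{GLZ19}).

\paragraph{The case $p=1$.} Both propositions concern geodesics defined as Perron envelopes. In \cite{DM25} these are identified with subgeodesics satisfying \eqref{eq: metric}. For $p>1$ the identification follows from uniqueness of $d_p$-geodesics \cite{DL20}. For $p=1$ it fails on segments, so we verify it for lines in Section \ref{sec: p1}. Readers who define geodesics by envelopes can omit that section.

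\section{Preliminaries}

In this section we state the standard results that we use, and check that the two Legendre transforms produce curves of the expected kind.

\paragraph{Monge--Amp\`ere measures.} For a usc function $f$ on $X$, let $P(f)$ be the largest element of $\PSH_\omega\cup\{-\infty\}$ lying below $f$. We put $P(\vp,\psi):=P(\min(\vp,\psi))$. The classes $\E_\omega$ and $\E^p_\omega$ are stable under adding constants and under passing to larger $\omega$-psh functions \cite{GZ07}. We also need three facts about the measures $\omega_\vp^n$.

\begin{itemize}
\item[(A)] \emph{Locality} \cite[Proposition 1.4]{BEGZ10}. For $\vp,\psi\in\PSH_\omega$, the measure $\omega_\vp^n$ does not charge pluripolar sets, and it agrees with $\omega^n_{\max(\vp,\psi)}$ on $\{\vp>\psi\}$.

\item[(B)] \emph{Domination principle} (Dinew, see \cite{BL12} and \cite[Proposition 2.4]{DDL18a}). If $\vp\in\E_\omega$, $\psi\in\PSH_\omega$ and $\psi\leq\vp$ holds $\omega_\vp^n$-almost everywhere, then $\psi\leq\vp$ on $X$.

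\item[(C)] \emph{Bedford--Taylor theory} \cite{BT82}. If $f$ is continuous, then $\omega^n_{P(f)}$ vanishes on $\{P(f)<f\}$. If $\vp_j\in\PSH_\omega$ decrease to a bounded function $\vp$, then $\int_Xg\,\omega_{\vp_j}^n\to\int_Xg\,\omega_\vp^n$ for every bounded quasi-psh function $g$.
\end{itemize}

\paragraph{Psh geodesics.} Let $t\to u_t$ be a subgeodesic line. For each $x\in X$ the function $t\to u_t(x)$ is either finite and convex, or identically $-\infty$. Given $a<b$, the \emph{psh geodesic} joining $u_a$ and $u_b$ is the largest subgeodesic $(a,b)\ni t\to w_t$ lying below their linear interpolation. By $t$-convexity this is the usual Perron envelope, and
\begin{equation}\label{eq: sandwich}
u_t\leq w_t\leq\frac{b-t}{b-a}\,u_a+\frac{t-a}{b-a}\,u_b,\qquad a<t<b.
\end{equation}
We call $t\to u_t$ a \emph{psh geodesic line} if $w_t=u_t$ on $(a,b)$ for all $a<b$. In that case, comparison with constant subgeodesics gives
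\begin{equation}\label{eq: rooftop}
P(u_a,u_b)\leq u_t\qquad\text{for all }a<t<b.
\end{equation}
The following results connect these notions to the distance $d_p$.

\begin{itemize}
\item[(D)] The psh geodesic joining two points of $\E^p_\omega$ is a constant speed $d_p$-geodesic between them \cite[Theorem 2]{Da15}. For $p>1$ it is the only one \cite[Theorem 1.2]{DL20}. Also, $\int_X|\vp|\,\omega^n\leq C\,d_p(0,\vp)$ for $\vp\in\E^p_\omega$, with $C$ independent of $\vp$ \cite[Theorem 3]{Da15}.
\end{itemize}

\paragraph{Legendre transforms.} If $t\to u_t$ is a subgeodesic line, then $\hat u_\tau\in\PSH_\omega\cup\{-\infty\}$ by Kiselman's minimum principle \cite{Ki78}. As an infimum of affine functions, $\tau\to\hat u_\tau(x)$ is concave and usc. Convex duality in one variable, applied at each $x\in X$, shows that a subgeodesic line or a test line is recovered by transforming it twice.

The first lemma is contained in \cite[Section 3]{DM25}. We give a shorter proof.

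\begin{lemma}\label{lem: check}
Let $\tau\to v_\tau$ be a test line with $v_\tau\equiv-\infty$ for $|\tau|\geq L$. Then $t\to\check v_t$ is a subgeodesic line, and
\begin{equation}\label{eq: Lip}
\check v_0-L|t|\leq\check v_t\leq\check v_0+L|t|,\qquad t\in\R.
\end{equation}
\end{lemma}

\begin{proof}
The concave function $\tau\to\int_Xv_\tau\,\omega^n$ is bounded above on $[-L,L]$. By the standard estimate $\sup_X\vp\leq\frac1V\int_X\vp\,\omega^n+C$ on $\PSH_\omega$, the $v_\tau$ are uniformly bounded above.

We claim that $v_\tau(x)$ is jointly usc in $(x,\tau)$. Let $(x_j,\tau_j)\to(x,\tau)$, and let $\rho$ be a potential of $\omega$ in a chart around $x$. For small $r>0$, the sub-mean value inequality and Fatou's lemma give
$$\limsup_j\,(v_{\tau_j}+\rho)(x_j)\leq\limsup_j\frac1{|B_r|}\int_{B_r(x_j)}(v_{\tau_j}+\rho)\leq\frac1{|B_r|}\int_{B_r(x)}(v_\tau+\rho).$$
Letting $r\to0$ proves the claim.

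Since $[-L,L]$ is compact, $(x,s)\to\sup_{|\tau|\leq L}(v_\tau(x)+\tau\,\textup{Re}\,s)$ is usc as well. A supremum of psh functions that is usc is psh, so $t\to\check v_t$ is a subgeodesic line. Finally, \eqref{eq: Lip} holds because only $|\tau|\leq L$ contribute to the supremum.
\end{proof}

\begin{lemma}\label{lem: hat}
If $t\to u_t$ is an $L^p$ (resp.\ bounded) geodesic line, then $\tau\to\hat u_\tau$ is an $L^p$ (resp.\ bounded) test line.
\end{lemma}

\begin{proof}
By (D) and \eqref{eq: metric} there is $C>0$ such that
$$\frac1V\int_X\hat u_\tau\,\omega^n\leq\frac1V\int_Xu_t\,\omega^n-t\tau\leq C+C|t|-t\tau,\qquad t,\tau\in\R.$$
Letting $t\to\pm\infty$, we get $\hat u_\tau\equiv-\infty$ for $|\tau|>C$. It remains to note that $\sup_\tau\hat u_\tau=u_0$.
\end{proof}

\section{Zero mass and the geodesic condition}

We begin with the implication for which \cite{DM25} uses energy slopes and the diamond inequality.

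\begin{prop}\label{prop: suff}
Let $\tau\to v_\tau$ be a zero mass test line with $\check v_0\in\E_\omega$. Then $t\to u_t:=\check v_t$ is a psh geodesic line.
\end{prop}

\begin{proof}
By Lemma \ref{lem: check}, $t\to u_t$ is a subgeodesic line. If $\tau_v^-=\tau_v^+$, then it is affine in $t$ and the result follows from \eqref{eq: sandwich}. So we assume that $\tau_v^-<\tau_v^+$.

Fix $a<b$. Let $t\to w_t$ be the psh geodesic joining $u_a$ and $u_b$ on $(a,b)$, extended by $w_t:=u_t$ for all other $t$. By \eqref{eq: sandwich} and the gluing lemma for psh functions, this is a subgeodesic line lying above $t\to u_t$. In particular $\hat w_\tau\geq v_\tau$. We will show that equality holds.

Fix $\tau\in\R$ and put $C_0:=(L+|\tau|)\max(|a|,|b|)$, with $L$ as in Lemma \ref{lem: check}. For $t\in(a,b)$ we have $u_t-t\tau\geq u_0-C_0$, by \eqref{eq: Lip}. For all other $t$ we have $u_t-t\tau=w_t-t\tau\geq\hat w_\tau$. Taking the infimum over $t$ gives $v_\tau\geq\min(u_0-C_0,\hat w_\tau)$. Hence, for every $C>C_0$,
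\begin{equation}\label{eq: key}
\hat w_\tau=v_\tau\quad\text{on}\quad\{v_\tau\leq u_0-C\}\cap\{u_0>-\infty\}.
\end{equation}

Suppose that $\tau\in(\tau_v^-,\tau_v^+)$, and consider
$$\vp:=\max(v_\tau,u_0-C)\in\E_\omega.$$
As $\omega^n_{v_\tau}=0$, (A) shows that $\omega_\vp^n$ is carried by the set in \eqref{eq: key}. On that set $\hat w_\tau\leq\vp$, so (B) gives $\hat w_\tau\leq\vp$ on $X$. Letting $C\to\infty$, we obtain $\hat w_\tau=v_\tau$.

To treat the other values of $\tau$, fix $\tau_0\in(\tau_v^-,\tau_v^+)$ and a point $x$ with $v_{\tau_0}(x)>-\infty$. Then $u_0(x)>-\infty$ too. The functions $\tau\to\hat w_\tau(x)$ and $\tau\to v_\tau(x)$ agree on $(\tau_v^-,\tau_v^+)$ by the previous paragraph, and outside $[\tau_v^-,\tau_v^+]$ by \eqref{eq: key}. Both are concave, usc and finite at $\tau_0$, so their values at $\tau_v^\pm$ are their limits from inside the interval. Thus they agree on $\R$, and duality gives $w_t(x)=u_t(x)$ for all $t$. This holds for almost every $x$, so the $\omega$-psh functions $w_t$ and $u_t$ are equal.
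\end{proof}

For the converse, the only property of geodesics that we need is \eqref{eq: rooftop}.

\begin{prop}\label{prop: nec}
Let $t\to u_t$ be a subgeodesic line satisfying \eqref{eq: rooftop}. If $\hat u_\varepsilon\not\equiv-\infty$ and $\hat u_{-\varepsilon}\not\equiv-\infty$ for some $\varepsilon>0$, then $\omega^n_{\hat u_0}=0$.
\end{prop}

\begin{proof}
Subtracting a constant, we may assume that $u_0\leq0$, so that $\hat u_\tau\leq0$ for all $\tau$. The quasi-psh function $\chi:=\hat u_\varepsilon+\hat u_{-\varepsilon}$ then satisfies
\begin{equation}\label{eq: growth}
u_t\geq\chi+\varepsilon|t|,\qquad t\in\R.
\end{equation}
In particular $\hat u_0\geq\chi$. Fix $k>0$ and let $K$ be the compact set $\{\chi\geq-k\}$. Define a usc function $f\geq\hat u_0$ by
$$f:=1\ \text{ on }K,\qquad f:=\hat u_0\ \text{ on }X\setminus K.$$
By \eqref{eq: growth}, $f\leq u_t$ once $|t|$ is large. So \eqref{eq: rooftop} gives $P(f)\leq u_t$ for all $t$, and therefore $P(f)=\hat u_0$.

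Choose continuous functions $f_j\searrow f$ and put $\psi_j:=P(f_j)$. The $\psi_j$ decrease to an $\omega$-psh function between $P(f)$ and $f$, that is, to $\hat u_0\leq0$. The nested compact sets $\{\psi_j\geq1\}$ thus have empty intersection, so they are empty for large $j$. For such $j$ we have $\psi_j<1\leq f_j$ on $K$, and (C) gives $\omega^n_{\psi_j}(K)=0$.

Let $g:=\max(\chi+k,0)$, a bounded quasi-psh function. On $\{g>0\}=\{\chi>-k\}\subset K$ we have $\psi_j\geq\hat u_0>-k$. By (A) and (C),
$$\int_Xg\,\omega^n_{\hat u_0}=\int_Xg\,\omega^n_{\max(\hat u_0,-k)}=\lim_j\int_Xg\,\omega^n_{\max(\psi_j,-k)}=\lim_j\int_Xg\,\omega^n_{\psi_j}=0.$$
As $k$ was arbitrary, $\omega^n_{\hat u_0}$ is carried by the pluripolar set $\{\chi=-\infty\}$. Hence it is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main}]
Let $\tau\to v_\tau$ be a zero mass $L^p$ (resp.\ bounded) test line. By Lemma \ref{lem: check}, every $\check v_t$ lies in $\E^p_\omega$ (resp.\ is bounded). By Proposition \ref{prop: suff}, $t\to\check v_t$ is a psh geodesic line, so it satisfies \eqref{eq: metric} by (D).

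Conversely, let $t\to u_t$ be an $L^p$ (resp.\ bounded) geodesic line. By Lemma \ref{lem: hat}, $\tau\to v_\tau:=\hat u_\tau$ is an $L^p$ (resp.\ bounded) test line. Moreover $t\to u_t$ is a psh geodesic line, by (D) if $p>1$ and by Proposition \ref{prop: p1} below if $p=1$. Fix $\tau\in(\tau_v^-,\tau_v^+)$. Then $t\to u_t-t\tau$ is also a psh geodesic line, with Legendre transform $\sigma\to v_{\tau+\sigma}$. Applying Proposition \ref{prop: nec} to it gives $\omega^n_{v_\tau}=0$.

The two maps are mutually inverse by convex duality.
\end{proof}

\begin{remark}
Neither proposition assumes finite energy. Thus a test line with $\check v_0\in\E_\omega$ is zero mass if and only if $t\to\check v_t$ is a psh geodesic line.
\end{remark}

\section{Metric lines in the case $p=1$}\label{sec: p1}

It remains to reconcile the two notions of geodesic line when $p=1$. Let
$$I(\vp):=\frac1{n+1}\sum_{j=0}^n\int_X\vp\,\omega_\vp^j\wedge\omega^{n-j}$$
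be the Monge--Amp\`ere energy. For $\vp,\psi,\eta\in\E^1_\omega$ we have $P(\vp,\psi)\in\E^1_\omega$ and
\begin{equation}\label{eq: d1}
d_1(\vp,\psi)=I(\vp)+I(\psi)-2I(P(\vp,\psi)),\qquad d_1(P(\eta,\vp),P(\eta,\psi))\leq d_1(\vp,\psi);
\end{equation}
see \cite[Corollary 4.14]{Da15} and \cite[Chapter 3]{Da19}. In particular, $d_1(\vp,\psi)=I(\psi)-I(\vp)$ when $\vp\leq\psi$. We also use monotonicity of mass \cite[Theorem 1.2]{WN19}: if $\vp\leq\psi$ are $\omega$-psh, then $\int_X\omega_\vp^n\leq\int_X\omega_\psi^n$.

\begin{prop}\label{prop: p1}
Every $L^1$ geodesic line $t\to u_t$ is a psh geodesic line.
\end{prop}

\begin{proof}
By Lemma \ref{lem: hat}, $\tau\to v_\tau:=\hat u_\tau$ is an $L^1$ test line. Fix $a<t<b$.

Suppose first that $0\notin(\tau_v^-,\tau_v^+)$. Then the line $u=\check v$ is monotone in time. Reversing time if necessary, we assume that it is increasing. The psh geodesic $w$ joining $u_a$ and $u_b$ satisfies $u_a\leq u_t\leq w_t$, and by (D) it has the same speed as $u$. Hence
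$$d_1(u_t,w_t)=I(w_t)-I(u_t)=d_1(u_a,w_t)-d_1(u_a,u_t)=0,$$
as required.

Now suppose that $0\in(\tau_v^-,\tau_v^+)$. Write $P_{ab}:=P(u_a,u_b)$, and define $P_{at}$ and $P_{tb}$ in the same way. Let $Q:=P(u_a,P_{tb})$, which lies below all three. Expanding $d_1(u_a,u_b)=d_1(u_a,u_t)+d_1(u_t,u_b)$ by the identity in \eqref{eq: d1}, and then using the inequality there, we get
$$I(P_{at})-I(P_{ab})=I(u_t)-I(P_{tb})=d_1(u_t,P_{tb})\geq d_1(P_{at},Q)=I(P_{at})-I(Q).$$
So $d_1(Q,P_{ab})=I(P_{ab})-I(Q)\leq0$, and $P_{ab}=Q\leq u_t$. This is \eqref{eq: rooftop}, and Proposition \ref{prop: nec} gives $\omega^n_{v_0}=0$.

Concavity spreads this vanishing over the whole interval, as in \cite[Remark 4.2]{DM25}. Given $\tau\in(\tau_v^-,\tau_v^+)$, choose $\sigma\in(\tau_v^-,\tau_v^+)$ and $\lambda\in(0,1)$ with $\lambda\tau+(1-\lambda)\sigma=0$. Then $\lambda v_\tau+(1-\lambda)v_\sigma\leq v_0$. Multilinearity of non-pluripolar products \cite[Proposition 1.4]{BEGZ10} and monotonicity of mass give
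$$\lambda^n\int_X\omega^n_{v_\tau}\leq\int_X\omega^n_{\lambda v_\tau+(1-\lambda)v_\sigma}\leq\int_X\omega^n_{v_0}=0.$$
Thus $\tau\to v_\tau$ is zero mass, and Proposition \ref{prop: suff} finishes the proof.
\end{proof}

\begin{remark}
The analogous statement for segments is false. On $\mathbb P^1$, rotation invariant potentials correspond to convex functions on the moment interval. Under this correspondence $d_1$ is a multiple of the $L^1$ distance, and psh geodesics are affine paths \cite[Section 6]{DG18}. Let $G$ represent the Fubini--Study metric. Let $h_1,h_2\geq0$ be nonzero $C^2$-small bump functions with disjoint supports and equal integrals. The path
$$G_t:=G+(t-t^2/2)\,h_1-(t+t^2/2)\,h_2,\qquad t\in[0,1],$$
is concave in $t$, so it defines a subgeodesic. It satisfies $\|G_t-G_{t'}\|_{L^1}=2|t-t'|\int h_1$, but it is not affine.
\end{remark}

\end{document}
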